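\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.05in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\id}{\mathbb I}
\newcommand{\Sch}{\mathcal S}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newcommand{\cE}{\mathcal E}
\newcommand{\Lam}{\Lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\pt}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\numberwithin{equation}{section}

\begin{document}
\title[Blow-up for the Sasa-Satsuma equation on the half-line]
{Solvability and blow-up for the Sasa-Satsuma equation on the half-line}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Sasa-Satsuma equation, Initial-boundary value problem, Fokas method, Blow-up, Painlev\'e II equation}

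\begin{abstract}
We solve the Dirichlet and the two Neumann problems for the Sasa-Satsuma equation on the half-line up to their maximal time, with no assumption on existence or on the spectrum. For the second Neumann problem this time can be finite. Every Schwartz initial datum blows up at any chosen time under suitable smooth boundary data, which vanish near that time. The blow-up has a Painlev\'e II profile and the smallest possible $L^2$ rate, and the spectral function of the Fokas method has no limit. The same holds for the focusing mKdV equation.
\end{abstract}

\maketitle

\section{Introduction}

Integrable evolution equations on the line are solved by the inverse scattering transform. Its counterpart for initial-boundary value (IBV) problems is the unified method of Fokas \cite{f1}. On the half-line this method leads to a Riemann-Hilbert problem that involves more boundary values than one may prescribe. For non-linearizable boundary conditions, the missing values are characterized by nonlinear integral equations \cite{f2,fl}. One derives these equations for a solution that is assumed to exist on a given interval $[0,T]$, and one solves them by a formal series. When the equation is globally solvable on the line, the assumption looks harmless. We show that it can fail.

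The Sasa-Satsuma equation \cite{ss} is an integrable higher-order nonlinear Schr\"odinger equation for short optical pulses. After a gauge transformation and a change of frame it reads
\begin{equation}\label{SS}
u_t+u_{xxx}+6|u|^2u_x+3u(|u|^2)_x=0 .
\end{equation}
For real $u$ it is the focusing modified KdV (mKdV) equation. On $x\ge0$ one prescribes $u(x,0)$ together with $u(0,t)$, $u_x(0,t)$ or $u_{xx}(0,t)$. These are the Dirichlet, the first Neumann and the second Neumann problem.

Xu and Fan \cite{xf} studied the three problems with the $3\times3$ formalism of Lenells \cite{l1}. Assuming that a solution exists on $[0,T]$ and that certain spectral functions have finitely many simple zeros, they obtained a Riemann-Hilbert representation \cite[Theorem 3.1]{xf}. Their main result \cite[Theorem 4.2]{xf} characterizes the spectral function $S(k)$ by a nonlinear system, which they solve perturbatively. Later work treats the finite interval \cite{xzf} and asymptotics on the line \cite{hl}. For mKdV, solutions have been constructed from boundary values that are assumed to satisfy the global relation \cite{bfs,l2}. For related higher-order Schr\"odinger equations with Dirichlet data, PDE methods give local solutions \cite{amo} and global weak solutions \cite{fam}.

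In this paper we first remove both assumptions of \cite{xf}. Each of the three problems is equivalent to one weakly singular Volterra equation, which determines $u$ and $S(k)$ up to a maximal time $T^*$ (Theorem \ref{thm:ibv}). We then prove the following for the second Neumann problem.
\begin{itemize}
\item For every Schwartz initial datum, including zero, and every $T>0$, there is a smooth compatible boundary datum, vanishing near $T$, for which $T^*=T$. This is our main result, Theorem \ref{thm:main}. With $\ell=(T-t)^{1/3}$, any chosen phase $\vartheta$ and some $\beta>0$,
\[
u(x,t)=\frac{e^{i\vartheta}}{\sqrt2\,\ell}\,W\Big(\frac x\ell\Big)+O\big((x+\ell)^{\beta-1}\big),
\]
where $W$ is a fixed solution of a Painlev\'e II equation with $W''(0)=0$.
\item Every blow-up satisfies $\|u(t)\|_{L^2}\gtrsim(T^*-t)^{-1/6}$ (Theorem \ref{thm:life}), and these solutions attain that rate.
\item Blow-up occurs under the homogeneous condition $u_{xx}(0,t)=0$, from Schwartz data that are arbitrarily small in any $H^n$ (Corollary \ref{cor:hom}). It is stable up to finitely many parameters (Proposition \ref{prop:stab}).
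\item At the blow-up time, $S(k)$ has no limit for any $k\in\C$ (Corollary \ref{cor:S}). For zero initial data the perturbation series converges for small amplitude, but its radius of convergence can be finite (Corollary \ref{cor:series}).
\end{itemize}
So the time $T$ in \cite[Theorem 4.2]{xf} cannot be chosen freely. The same is true of the second Neumann problem for focusing mKdV in \cite{fl}. We make no claim about global existence for the other two problems.

To our knowledge, blow-up was not known for these half-line problems. Self-similar singularities of mKdV on the line are studied in \cite{pv,ccv,cc}, but they do not arise from Schwartz data. The blow-up in \cite{bvw} concerns complex solutions with the nonlinearity $u^2u_x$. Nonexistence results for IBV problems on bounded domains have been obtained by the nonlinear capacity method \cite{pok}.

The fact that a Marchenko equation turns solutions of the Airy equation into solutions of mKdV is classical \cite{zs,ars}. We use the Hankel operator calculus of P\"oppe \cite{pop}, which was applied to matrix mKdV in \cite{dms}. Producing Painlev\'e functions in this way goes back to \cite{as}. We also use the Airy boundary potential as in \cite{ck}, Kato's weighted identity \cite{kato}, a conjugation argument of Combes--Thomas type \cite{ct}, and a fixed point of Lyapunov--Perron type. The main new steps are to find a profile that satisfies the boundary condition and to attach it to an arbitrary Schwartz solution.

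{\bf Organization of the paper.} Section 2 constructs the Marchenko map, and section 3 uses it to represent all solutions. Section 4 treats the three boundary conditions, and section 5 proves blow-up. Two lemmas are proved in the appendices.

\section{Spectral analysis}

Put $v=\sqrt2\,(\operatorname{Re}u,\operatorname{Im}u)^T$. Then \eqref{SS} becomes
\begin{equation}\label{v}
v_t+v_{xxx}+3|v|^2v_x+3(v\cdot v_x)v=0 .
\end{equation}
We work with \eqref{v} and write $g_j(t)=\pt_x^jv(0,t)$. The proofs apply to $v\in\R^n$ for every $n\ge1$, with only the matrix sizes changed. The case $n=1$ is focusing mKdV.

Let $\Sch$ be the Schwartz space on $[0,\infty)$. A \emph{solution} on a time interval $I$ always belongs to $C^\infty(I;\Sch)$. We also need the larger class $\Sigma$ of functions on $[0,\infty)$ with $|f^{(n)}(y)|\le C_n(1+y)^{-1-n}$ for all $n\ge0$. The notation $a\lesssim b$ means $a\le Cb$.

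\subsection{The Lax pair}
To vectors $v,f,e\in\R^2$ we associate the matrices
\[
Q=\begin{pmatrix}0&v\\-v^T&0\end{pmatrix},\qquad
F=\begin{pmatrix}0&f\\-f^T&0\end{pmatrix},\qquad
E=\begin{pmatrix}0&e\\-e^T&0\end{pmatrix}.
\]
Let $\Lam=\operatorname{diag}(1,1,-1)$. The words diagonal and off-diagonal refer to this block structure. Conjugation by the constant unitary matrix
$\operatorname{diag}\big(\tfrac1{\sqrt2}\left(\begin{smallmatrix}1&i\\1&-i\end{smallmatrix}\right),1\big)$
brings the Lax pair of \cite{ss,xf} to the form $\Psi_x=(-ik\Lam+Q)\Psi$, $\Psi_t=V\Psi$, with
\begin{equation}\label{V}
V=-4ik^3\Lam+4k^2Q+2ik\Lam(Q_x-Q^2)-Q_{xx}+2Q^3+[Q_x,Q].
\end{equation}
We conjugate the eigenfunctions and spectral functions of \cite{xf} in the same way. For real $k$, the eigenfunction $\mu_3$ solves $\mu_x+ik[\Lam,\mu]=Q\mu$ and tends to $\id$ as $x\to\infty$. Also $s(k)=\mu_3(0,0,k)$, and
\begin{equation}\label{Sdef}
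S(k;T)=\Psi(T,k)^{-1}e^{-4ik^3T\Lam},\qquad \Psi_t=V(0,t,k)\Psi,\quad \Psi(0,k)=\id .
\end{equation}
For a solution on $[0,T]$, the global relation \cite[Section 2.7]{xf} states that
\begin{equation}\label{GR}
S(k;T)^{-1}s(k)=e^{4ik^3T\Lam}\mu_3(0,T,k)e^{-4ik^3T\Lam},\qquad k\in\R .
\end{equation}

\subsection{The kernel $K$}
For $f:[0,\infty)\to\R^2$ put
\[
\|f\|_Y=\|(1+y)^{1/2}f\|_2,\qquad [f]=\sup_{y>0}y|f(y)|,\qquad f^x=f(x+\cdot).
\]
On $L^2(\R_+;\R^{3\times3})$, with the Frobenius norm, define the Hankel operator
\[
(H_f\psi)(y)=\int_0^\infty F(y+z)\psi(z)\,dz .
\]
The Hilbert--Schmidt bound gives $\|H_f\|\le\|f\|_Y$, and Hilbert's inequality gives $\|H_f\|\le\pi[f]$. Since $F^T=-F$, the operator $H_f$ is skew-adjoint. Hence
\begin{equation}\label{R}
R_f=(1-H_f)^{-1}\ \text{exists, and}\ \|R_f\|\le1,
\end{equation}
however large $f$ is. The Marchenko equation
\begin{equation}\label{GLM}
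K(x,y)=F(x+y)+\int_0^\infty F(x+y+z)K(x,z)\,dz,\qquad x,y\ge0,
\end{equation}
therefore has exactly one solution with $K(x,\cdot)\in L^2$.

At a fixed $x$ we write $H=H_{f^x}$ and $F=F(x+\cdot)$, and we put $\la F,\psi\ra=\int_0^\infty F(x+z)\psi(z)\,dz$. Let $J$ and $L$ be the off-diagonal and diagonal parts of $K$. Then
\[
(1-H^2)J=F,\qquad L=HJ .
\]
Define
\begin{equation}\label{PQ}
Q(x)=J(x,0)=F(x)+\la F,L\ra,\qquad P(x)=L(x,0)=\la F,J\ra .
\end{equation}
These definitions make sense for any off-diagonal $F$ for which $1-H$ is invertible. Since $L=H(1-H^2)^{-1}F$,
\begin{equation}\label{sym}
F\mapsto-F^T\quad\text{induces}\quad H\mapsto-H^*,\quad Q\mapsto-Q^T .
\end{equation}
Our $Q$ is thus antisymmetric, and it is associated with a vector function $v=\Gamma[f]$. We have
\begin{equation}\label{Gamma}
\Gamma[f](x)=f(x)+N_0(f^x),\qquad \Gamma[\lambda f(\lambda\,\cdot)]=\lambda\Gamma[f](\lambda\,\cdot)\quad(\lambda>0),
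\end{equation}
where $N_0(f)\in\R^2$ is the upper right block of $\int_0^\infty F\,R_fF\,dz$.

\begin{proposition}\label{prop:id}
If $f$ belongs to $\Sigma$ or to $\Sch$, then so does $v=\Gamma[f]$. Moreover,
\begin{gather}
J_x-J_y=-LQ,\qquad L_x=-JQ,\label{goursat}\\
P(x)=\int_x^\infty Q^2,\qquad \|K(x,\cdot)\|_2^2=2\int_x^\infty|v|^2 .\label{norm}
\end{gather}
If $f$ depends smoothly on $t$, then, with $\Gamma'[f]$ the linearization of $\Gamma$,
\begin{equation}\label{inter}
v_t+v_{xxx}+3|v|^2v_x+3(v\cdot v_x)v=\Gamma'[f](f_t+f_{xxx}).
\end{equation}
\end{proposition}

\begin{proof}
For $f\in\Sigma$ we have $\|\pt_x^nF\|_2\lesssim(1+x)^{-1/2-n}$ and $\|\pt_x^nH\|\lesssim(1+x)^{-n}$. By \eqref{R} and \eqref{GLM}, the kernel $K$ is smooth, all its derivatives are in $L^2$ as functions of $y$, and $v\in\Sigma$. For $f\in\Sch$, the Cauchy--Schwarz inequality in \eqref{GLM} shows that $K$ is a Schwartz function of $(x,y)$.

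Differentiating \eqref{GLM}, and integrating by parts, gives
\[
(1-H)K_x=K_y,\qquad (1+H)K_y=F'-FK(x,0).
\]
Add the second identity to its conjugate by $\Lam$, and use the first. The result is
$(1-H)(2K_x-K_y+\Lam K_y\Lam)=-2FQ$. Hence $K_x-J_y=-KQ$, which is \eqref{goursat}. In particular $P_x=-Q^2$. As $H$ is skew-adjoint, $\|K\|_2^2=\operatorname{tr}\int F^TK=-\operatorname{tr}P$. This proves \eqref{norm}.

Since $v_t=\Gamma'[f]f_t$, it suffices to prove \eqref{inter} when $f_t=-f_{xxx}$ at the time considered. Put $D=\pt_t+\pt_x^3$. The kernel of $H^2$ is $\int_0^\infty F(x+y+s)F(x+s+z)\,ds$, so
\[
(H^2)_x=-F\la F,\cdot\,\ra,\qquad D(H^2)=-3F'\la F',\cdot\,\ra .
\]
Applying $\pt_x$ and $D$ to $(1-H^2)J=F$, we obtain
\[
(1-H^2)(J_x+JP)=F',\qquad (1-H^2)DJ=-3F'P_x-3F\la F,J_x\ra_x .
\]
Now $HJ_x=L_x-L_y$. By \eqref{goursat},
\[
\la F,J_x\ra_x=P_{xx}+J_y(x,0)Q=-QQ_x+PQ^2 .
\]
Therefore $DJ=3J_xQ^2+3JQQ_x$. At $y=0$ this is $DQ=3Q_xQ^2+3Q^2Q_x$, which is \eqref{v}.
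\end{proof}

\subsection{The inverse map}

\begin{proposition}\label{prop:bij}
The map $\Gamma:\Sch\to\Sch$ is bijective. Both $\Gamma$ and $\Gamma^{-1}$ preserve smooth dependence on parameters, and $\Gamma'[f]$ is injective.
\end{proposition}

\begin{proof}
For decaying kernels, \eqref{goursat} with $J(x,0)=Q(x)$ is equivalent to
\begin{equation}\label{volK}
\begin{aligned}
J(x,y)&=Q(x+y)+\int_0^yL(x+s,y-s)Q(x+s)\,ds,\\
L(x,y)&=\int_0^\infty J(x+s,y)Q(x+s)\,ds .
\end{aligned}
\end{equation}
Let $v\in\Sch$ be given. The $n$th iterate of this system gains a factor $(C\int_x^\infty|Q|)^n/n!$ in each norm $\sup_y(1+x+y)^N|\cdot|$. So there is a unique bounded solution, and it decays rapidly. Its derivatives in $x$ and in parameters solve the same system with lower-order forcing. Its $y$-derivatives follow from $J_y=J_x+LQ$ and the second equation. Thus $K=J+L$ is a Schwartz function. In the same way,
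\begin{equation}\label{volF}
F(x)=Q(x)-\int_0^\infty F(x+z)L(x,z)\,dz
\end{equation}
has a unique bounded solution, which is off-diagonal, Schwartz, and smooth in parameters.

Any preimage of $v$ satisfies \eqref{volK} and \eqref{volF}, so $\Gamma$ is injective. Differentiating these equations in a parameter shows that the variation of $F$ vanishes if that of $Q$ does. So $\Gamma'[f]$ is injective.

It remains to show that the $F$ just constructed is a preimage. Put $Z^o=J-F-HL$ and $Z^d=L-HJ$. From \eqref{goursat}, \eqref{volF} and one integration by parts,
\[
Z^o_x-Z^o_y=-Z^dQ,\qquad Z^d_x=-Z^oQ,\qquad Z^o(x,0)=0 .
\]
Uniqueness for \eqref{volK} gives $Z^o=Z^d=0$. Thus \eqref{GLM} holds.

Finally we check that $F^T=-F$. Let $x_0\ge0$ be the infimum of the points to the right of which $1-H$ is always invertible. It is finite because $\|H\|\to0$ as $x\to\infty$. By \eqref{sym}, the kernel $-F^T$ produces $-Q^T=Q$ on $(x_0,\infty)$. The proof of \eqref{goursat} used only that the kernel is off-diagonal and that $1-H$ is invertible. Hence uniqueness for \eqref{volK} and \eqref{volF} gives $-F^T=F$ on $[x_0,\infty)$. Then $H$ is skew-adjoint at $x_0$, and $1-H$ is invertible near $x_0$. This forces $x_0=0$.
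\end{proof}

\section{The Marchenko representation}

The following representation takes the place of the Riemann-Hilbert problem. It needs no information on the zeros of the spectral functions.

\begin{theorem}\label{thm:rep}
On any time interval, $\Gamma$ is a bijection from the solutions of the Airy equation $f_t+f_{xxx}=0$, $x\ge0$, onto the solutions of \eqref{v}. For a solution on $[0,T]$ and real $k$, put
\[
m(x,t,k)=\id+\int_0^\infty e^{2iky\Lam}K(x,y,t)\,dy .
\]
Then $\mu_3=m^{-1}$ and
\begin{equation}\label{Sform}
S(k;T)=m(0,0,k)^{-1}e^{4ik^3T\Lam}m(0,T,k)e^{-4ik^3T\Lam}.
\end{equation}
\end{theorem}

\begin{proof}
The first assertion follows from \eqref{inter} and Proposition \ref{prop:bij}. From $K_x=J_y-KQ$ we get $m_x+ik[\Lam,m]=-mQ$, and $m\to\id$ as $x\to\infty$. These properties characterize $\mu_3^{-1}$. Now \eqref{Sform} is \eqref{GR}.
\end{proof}

Given $v_0\in\Sch$, extend $\Gamma^{-1}[v_0]$ to a Schwartz function on $\R$, evolve it by the Airy group, and restrict the result to $x\ge0$. Call this function $f^\flat$. Then $\Gamma[f^\flat]$ solves \eqref{v} for all $t\in\R$ and has initial value $v_0$. We now correct its boundary value.

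\section{Non-linearizable boundary conditions}

Fix $j\in\{0,1,2\}$, $v_0\in\Sch$ and $g\in C^\infty([0,\infty);\R^2)$. We look for a solution of \eqref{v} with
\begin{equation}\label{Pj}
v(x,0)=v_0(x),\qquad \pt_x^jv(0,t)=g(t).
\end{equation}
The data are called \emph{compatible} if each $g^{(n)}(0)$ equals the value of $\pt_t^n\pt_x^jv(0,0)$ computed from $v_0$ and \eqref{v}.

\subsection{The boundary potential}
Let $Y_j$ be the space of $f$ with $f,\dots,f^{(j)}\in Y$. By \eqref{Gamma},
\begin{equation}\label{Nj}
\pt_x^j\Gamma[f](0)=f^{(j)}(0)+N_j(f),\qquad f\in\Sigma,
\end{equation}
where
\[
N_1(f)=N_0'(f)f',\qquad N_2(f)=N_0'(f)f''+N_0''(f)(f',f').
\]
By \eqref{R}, $N_j$ is real analytic on $Y_j$, and its derivatives are bounded on bounded sets. It vanishes to third order at $0$.

For $x\ge0$ and $\theta>0$ define
\[
G(x,\theta)=3(3\theta)^{-1/3}\operatorname{Ai}\big(x(3\theta)^{-1/3}\big)>0,\qquad G_j=\pt_x^{2-j}G .
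\]
The function $G$ solves the Airy equation, and for $x>0$ it vanishes to infinite order at $\theta=0$. We have
\begin{equation}\label{Lap}
\int_0^\infty e^{-\kappa^3\theta}G(x,\theta)\,d\theta=\kappa^{-2}e^{-\kappa x},\qquad\kappa>0 .
\end{equation}
Indeed, the left side is a decaying solution of $w'''=-\kappa^3w$, and $G(0,\theta)=\theta^{-1/3}/\int_0^\infty s^{-1/3}e^{-s}ds$. By scaling, for bounded $\theta$ and all $N,n$,
\begin{equation}\label{Gest}
\|(1+x)^N\pt_x^nG\|_2+\theta\|(1+x)^N\pt_\theta\pt_x^nG\|_2\lesssim\theta^{-(2n+1)/6}.
\end{equation}
The right side is integrable for $n\le2$.

Convolutions are taken in time: $(G_j*p)(t)=\int_0^\infty G_j(\cdot,\theta)p(t-\theta)\,d\theta$. Let $p$ be smooth and zero for $t\le0$. Then $G_j*p$ is a solution of the Airy equation with zero initial value, and
\begin{equation}\label{trace}
\pt_x^j(G_j*p)(0,t)=p(t).
\end{equation}
To see this, note that by \eqref{Gest} the function $G*p$ is smooth in $t$ with values in every polynomially weighted $H^2$. It solves the equation for $x>0$, and the equation controls the higher $x$-derivatives. For \eqref{trace} we may assume by causality that $p$ has compact support, and then apply \eqref{Lap}.

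\begin{lemma}\label{lem:gain}
Let $\cK$ be a smooth Banach space valued function on $(0,\infty)$ with $\|\cK(\sigma)\|+\sigma\|\cK'(\sigma)\|\lesssim\sigma^{-5/6}$ for $\sigma\le1$. Let $q\in C^\alpha_{\rm loc}(-\infty,b)$ with $\alpha\ge0$. Assume either that $q$ vanishes near $-\infty$, or that $|q(\tau)|\lesssim e^{-\nu\tau}$ while $\cK$ and all its derivatives are $O(e^{-\rho\sigma})$ at infinity for some $\rho>\nu$. Then $\cK*q\in C^{\alpha'}_{\rm loc}$ for every $\alpha'<\alpha+\frac16$.
\end{lemma}

\begin{proof}
Split $\cK=\cK_0+\cK_1$ smoothly, with $\cK_0$ supported in $[0,1]$ and $\cK_1=0$ near $0$. Then $\cK_1*q$ is smooth. The difference operator $\Delta_h$ satisfies $\|\Delta_h\cK_0\|_{L^1}\lesssim|h|^{1/6}$ and $\Delta_h^{n+1}(\cK_0*q)=\Delta_h\cK_0*\Delta_h^nq$. The description of H\"older classes by finite differences gives the claim.
\end{proof}

\subsection{The Dirichlet and Neumann problems}

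\begin{theorem}\label{thm:ibv}
Let $j\in\{0,1,2\}$ and let the data be compatible. The Volterra equation
\begin{equation}\label{vol}
p(t)=g(t)-\pt_x^jf^\flat(0,t)-N_j\Big(f^\flat(t)+\int_0^tG_j(\cdot,t-s)p(s)\,ds\Big)
\end{equation}
has a unique continuous solution on a maximal interval $[0,T^*)$, $0<T^*\le\infty$. If $T^*<\infty$, then $p$ is unbounded.

The problem \eqref{v}, \eqref{Pj} has a solution on $[0,T]$ if and only if $T<T^*$. This solution is unique and equals $\Gamma[f^\flat+G_j*p]$, and its spectral function is given by \eqref{Sform}.
\end{theorem}

\begin{proof}
We have $\|G_j(\cdot,\theta)\|_{Y_j}\lesssim\theta^{-5/6}$, and $N_j$ is Lipschitz on bounded sets. So the contraction principle gives a unique maximal solution. If $T^*<\infty$ and $p$ is bounded, then $G_j*p$, and with it $p$, extends continuously to $T^*$. The contraction argument would then continue $p$ further.

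By compatibility, $h=g-\pt_x^j\Gamma[f^\flat](0,\cdot)$ vanishes to infinite order at $t=0$. Extend $h$ and $p$ by zero. Then
\[
p=h+N_j(f^\flat)-N_j(f^\flat+G_j*p)\qquad\text{on }(-\infty,T^*).
\]
Repeated use of Lemma \ref{lem:gain} shows that $p$ is smooth. By Theorem \ref{thm:rep}, \eqref{Nj} and \eqref{trace}, the function $\Gamma[f^\flat+G_j*p]$ solves the problem.

Conversely, let $\Gamma[f]$ be a solution on $[0,T]$. The function $p_1=\pt_x^j(f-f^\flat)(0,\cdot)$ vanishes to infinite order at $0$. Then $w=\pt_x^j(f-f^\flat-G_j*p_1)$ solves the Airy equation with zero initial and Dirichlet data. Hence $\frac d{dt}\|w\|_2^2=-|w_x(0,t)|^2$, and $w=0$. By decay, $f=f^\flat+G_j*p_1$. So $p_1$ solves \eqref{vol} on $[0,T]$, which implies $T<T^*$ and $p_1=p$.
\end{proof}

\subsection{The lifespan}

\begin{theorem}\label{thm:life}
Let $j=2$ and $T^*<\infty$. Then $\int_0^{T^*}|g_0|^4dt=\infty$. There is an absolute constant $c_0>0$ such that
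\[
\|v(t)\|_2^2\ge c_0(T^*-t)^{-1/3}\qquad\text{for all $t$ close to $T^*$.}
\]
\end{theorem}

\begin{proof}
Put $M(t)=\|v(t)\|_2^2$. Equation \eqref{v} implies
\begin{equation}\label{cons}
(|v|^2)_t+(2v\cdot v_{xx}-|v_x|^2+3|v|^4)_x=0 .
\end{equation}

Suppose that $g_0\in L^4(0,T^*)$. Since $M'=2g_0\cdot g-|g_1|^2+3|g_0|^4$, the function $M$ is bounded, and $a=1+|g_1|+|g_0|^2$ belongs to $L^2(0,T^*)$. Let $f=f^\flat+G*p$. Differentiating \eqref{PQ} twice and using \eqref{goursat}, we find
\[
Q_{xx}=F''(x)+\la F'',L\ra-\la F',J\ra Q+Q^3-PQ_x .
\]
By \eqref{norm}, $P$, $\|J\|_2$ and $\|L\|_2$ are bounded. Evaluate at $x=0$ and apply \eqref{PQ} to one factor of $Q^3$. This gives
\[
|p|\lesssim1+|g_1|+\|f_{xx}\|_2+|g_0|\,\|f_x\|_2+|g_0|^2\big(|f(0,t)|+\|f\|_2\big).
\]
On a half-line, $\|f_x\|_2^2\le2\|f\|_2\|f_{xx}\|_2$ by the Hardy--Littlewood inequality \cite{hlp}. Both $G(0,\theta)$ and $\|G(\cdot,\theta)\|_Y$ are locally square integrable in $\theta$, so
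\[
|f(0,t)|+\|f(t)\|_Y\lesssim1+\|p\|_{L^2(0,t)} .
\]
Consequently
\[
|p(t)|\lesssim a(t)\big(1+\|p\|_{L^2(0,t)}\big)+\int_0^t(t-s)^{-5/6}|p(s)|\,ds .
\]
The last operator has a positive resolvent kernel in $L^1(0,T^*)$. Hence
\[
\|p\|_{L^2(0,t)}^2\lesssim\int_0^ta(s)^2\big(1+\|p\|_{L^2(0,s)}^2\big)\,ds .
\]
By Gronwall's inequality $p\in L^2(0,T^*)$, so $\|f(t)\|_Y$ is bounded. Next, apply the Hardy--Littlewood inequality on $[s,\infty)$ and integrate in $s$ against $\delta_0+ds$. This gives $\|f_x\|_Y^2\le2\|f\|_Y\|f_{xx}\|_Y$, and so $|N_2(f)|\lesssim\|f_{xx}\|_Y$. Now \eqref{vol} yields $|p(t)|\lesssim1+\int_0^t(t-s)^{-5/6}|p(s)|\,ds$. Thus $p$ is bounded, which contradicts Theorem \ref{thm:ibv}.

For the rate, let $\omega=2-e^{-\lambda x}$ with $\lambda>0$, and put
\[
I=\int\omega|v|^2\in[M,2M],\qquad D=\int\omega'|v_x|^2,\qquad Z=\sup_xe^{-\lambda x/2}|v|^2 .
\]
From \eqref{cons},
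\[
I'=2g_0\cdot g-|g_1|^2-2\lambda g_0\cdot g_1+3|g_0|^4-3D+2\lambda\!\int\!\omega'v\cdot v_x+3\!\int\!\omega'|v|^4 .
\]
Assume $M\le\lambda/24$. Since $Z\le2(MD/\lambda)^{1/2}+\lambda M/2$, we have $6Z^2\le2D+3\lambda^4$. Moreover,
\begin{gather*}
|g_0|^4\le Z^2,\qquad 2g_0\cdot g\le Z^2+C_g,\qquad -|g_1|^2-2\lambda g_0\cdot g_1\le\lambda^2Z,\\
2\lambda\int\omega'v\cdot v_x\le D+\lambda^4,\qquad 3\int\omega'|v|^4\le3\lambda^2Z,
\end{gather*}
where $C_g$ depends only on $\sup_{[0,T^*]}|g|$. With $4\lambda^2Z\le Z^2+4\lambda^4$ we obtain
\begin{equation}\label{kato}
I'+|g_0|^4\le8\lambda^4+C_g\qquad\text{as long as }M\le\lambda/24 .
\end{equation}
Fix $t_0<T^*$ and take $\lambda=\max\{96M(t_0),1,C_g^{1/4}\}$, so that $I(t_0)\le\lambda/48$. If $T^*-t_0<\lambda^{-3}/432$, then \eqref{kato} keeps $I$ below $\lambda/24$ up to $T^*$ and gives $g_0\in L^4(0,T^*)$. This is impossible. Hence $\lambda^3\ge(432(T^*-t_0))^{-1}$. For $t_0$ close to $T^*$ this forces $\lambda=96M(t_0)$, and the claim follows.
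\end{proof}

\section{Blow-up for the second Neumann problem}

\subsection{The profile}
Fix $T>0$ and a unit vector $e$, and put
\[
\ell=(T-t)^{1/3},\qquad \varphi(y)=\int_0^\infty e^{-\kappa y-\kappa^3}d\kappa .
\]
Then $\varphi\in\Sigma$, $[\varphi]\le1$ and $\varphi''(0)=\frac13$. Because $E^3=-E$, we have $\Gamma[A\varphi e]=W_Ae$ for $A>0$, where $W_A\in\Sigma$ is a scalar function independent of $e$. The function
\[
f_*(x,t)=\frac A\ell\,\varphi\Big(\frac x\ell\Big)e=Ae\int_0^\infty e^{-\kappa x-\kappa^3(T-t)}d\kappa
\]
satisfies the Airy equation. By \eqref{Gamma} and \eqref{inter}, $v_*=\ell^{-1}W_A(x/\ell)e$ satisfies \eqref{v}. One integration gives the Painlev\'e II equation in the form
\begin{equation}\label{PII}
W_A''+2W_A^3+\tfrac13yW_A=c(A),\qquad \lim_{y\to\infty}yW_A(y)=3c(A).
\end{equation}

\begin{lemma}\label{lem:profile}
There is $A>0$ with $W_A''(0)=0$ and $c(A)>0$.
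\end{lemma}
\begin{proof}
See Appendix \ref{appA}.
\end{proof}

Fix such an $A$, and write $W=W_A$ and $c=c(A)$. By \eqref{PII} and \eqref{Nj},
\begin{equation}\label{stat}
2W(0)^3=c,\qquad N_2(A\varphi e)=-\tfrac13Ae .
\end{equation}

The function $v_*$ decays only like $1/x$. Replacing this tail by a Schwartz function is not a small change of the Hankel operator. The next lemma shows that the effect on the boundary values is small nevertheless. For $\eta>0$ put $\|f\|_X=\|(1+y)^{1/2-\eta}f\|_2$, and let $X_2$ be the space of $f$ with $f,f',f''\in X$. Note that $\Sigma\subset X_2$.

\begin{lemma}\label{lem:weight}
For every $B>0$ there is $\eta\in(0,\frac1{16}]$ such that the following holds for every $B'$. On the set $\{[f]\le B,\ \|f\|_X\le B'\}$, the map $N_0$ is Lipschitz for the norm of $X$. On the set $\{[f]\le B,\ \|f\|_{X_2}\le B'\}$, the maps $N_1$ and $N_2$ are Lipschitz for the norm of $X_2$, and
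\[
N_2(f_1)-N_2(f_0)=\int_0^1N_2'\big(f_0+s(f_1-f_0)\big)(f_1-f_0)\,ds .
\]
Here the linear maps $N_2'(f):X_2\to\R^2$ are uniformly bounded and Lipschitz in $f\in X_2$.
\end{lemma}
\begin{proof}
See Appendix \ref{appB}.
\end{proof}

\subsection{The blow-up solutions}

\begin{theorem}\label{thm:main}
Let $v^\flat$ be any solution of \eqref{v} on $[0,T]$. Let $\gamma\in C^\infty([0,\infty);\R^2)$, $|e|=1$ and $0<\delta<T$. There are a solution $v$ on $[0,T)$ and a number $\beta\in(0,\frac12)$ with the following properties.
\begin{enumerate}
\item $v=v^\flat$ for $t\le T-\delta$, and $v_{xx}(0,t)=\gamma(t)$ for all $t$ close to $T$.
\item Uniformly for $x\ge0$ and $0\le t<T$,
\begin{equation}\label{asym}
\begin{aligned}
v(x,t)&=\ell^{-1}W(x/\ell)e+O\big((x+\ell)^{\beta-1}\big),\\
v_x(0,t)&=\ell^{-2}W'(0)e+O(\ell^{\beta-2}).
\end{aligned}
\end{equation}
\item For $x>0$ the solution extends smoothly to $t=T$, and $v(x,T)=3ce/x+O(x^{\beta-1})$.
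\end{enumerate}
In particular, for every $v_0\in\Sch$ and $T>0$ there is a compatible second Neumann datum $g\in C_c^\infty([0,T))$ for which $T^*=T$ and
\[
\lim_{t\uparrow T}\,(T-t)^{1/3}\|v(t)\|_2^2=\|W\|_2^2 .
\]
\end{theorem}

\begin{proof}
In this proof $f^\flat=\Gamma^{-1}[v^\flat]$.

\emph{Step 1: similarity variables.} Define $\tau$ by $T-t=\delta e^{-\tau}$. Fix a smooth $\chi$ with $0\le\chi\le1$, equal to $0$ for $\tau\le0$ and to $1$ for $\tau\ge1$. We look for $v=\Gamma[f]$ with
\[
f=f^\flat+G*p,\qquad p(t)=\frac{\chi(\tau)}{T-t}\Big(\frac A3e+q(\tau)\Big),
\]
where the unknown $q$ is defined on all of $\R$. Put $\tilde f(y,\tau)=\ell f(\ell y,t)$ and $\cG(\sigma)=G(\cdot,e^\sigma-1)$. Use $\ell G(\ell y,\ell^3\theta)=G(y,\theta)$ and substitute $T-s=(T-t)e^\sigma$ in $\int G(\cdot,t-s)p(s)\,ds$. This gives
\begin{equation}\label{ftilde}
\tilde f=\ell f^\flat(\ell\,\cdot,t)+\cG*\big(\chi\,(\tfrac A3e+q)\big).
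\end{equation}
From \eqref{Lap} and $(1+\theta)^{-1}=3\int_0^\infty\kappa^2e^{-\kappa^3(1+\theta)}d\kappa$ we get $\int_0^\infty\cG\,d\sigma=3\varphi$. Hence
\[
\tilde f=A\varphi e+b+\cG*(\chi q),\qquad b=\ell f^\flat(\ell\,\cdot,t)-\tfrac A3e\;\cG*(1-\chi).
\]

Put $B=\sup_{0\le t\le T}[f^\flat(t)]+A+2$. Take $\eta$ from Lemma \ref{lem:weight}, and let $\rho=\eta/3$. By scaling, $[\cG(\sigma)]=C_0$ does not depend on $\sigma$, and
\begin{equation}\label{cG}
\|\cG(\sigma)\|_{X_2}\lesssim\sigma^{-5/6}\quad(\sigma\le1),\qquad
\|\pt_\sigma^n\cG(\sigma)\|_{X_2}\le C_ne^{-\rho\sigma}\quad(\sigma\ge1,\ n\ge1),
\end{equation}
and likewise $\|\cG(\sigma)\|_{X_2}\lesssim e^{-\rho\sigma}$ for $\sigma\ge1$. Also $\|\ell f^\flat(\ell\,\cdot,t)\|_{X_2}\lesssim\ell^\eta$. Therefore $\|b(\tau)\|_{X_2}\lesssim e^{-\rho\tau}$ for $0\le t<T$.

\emph{Step 2: the linear operator.} Define a $2\times2$ matrix kernel by
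\[
\Pi(\sigma)\xi=N_2'(A\varphi e)\big(\cG(\sigma)\xi\big),\qquad\xi\in\R^2,\quad\sigma>0 .
\]
It obeys the same bounds as $\cG$. Its Laplace transform $\hat\Pi(z)$ is holomorphic for $\operatorname{Re}z>-\rho$ and tends to $0$ as $\operatorname{Re}z\to\infty$. So $\det(\id+\hat\Pi)$ has at most countably many zeros. Choose $\nu\in(0,\rho)$ so that none of them lies on the line $\operatorname{Re}z=-\nu$. Let $\cE$ be the space of continuous $q:\R\to\R^2$ with
\[
\|q\|=\sup_\tau e^{\nu\tau}|q(\tau)|<\infty .
\]
Wiener's lemma, applied to $e^{\nu\sigma}\Pi\in L^1$, shows that $q\mapsto q+\Pi*q$ is invertible on $\cE$. The inverse need not be causal, which is why we need no information on the unstable modes of $W$.

We restrict $q$ to the ball $\|q\|\le\nu/C_0$. There $[\cG*(\chi q)]\le C_0\|\chi q\|_{L^1}\le1$. Since $0\le\cG*\chi\le3\varphi$, and since $[\,\cdot\,]$ is scale invariant, we obtain for $0\le t<T$
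\begin{equation}\label{inB}
[f(t)]=[\tilde f(\tau)]\le B-1,\qquad\|\tilde f(\tau)-A\varphi e\|_{X_2}\lesssim e^{-\nu\tau}.
\end{equation}
Thus Lemma \ref{lem:weight} applies to $\tilde f(\tau)$, uniformly in $\tau$ and $q$.

\emph{Step 3: the fixed point.} For $\tau\ge2$ put
\[
\cR(q)=\ell^3\big(\gamma(t)-f^\flat_{xx}(0,t)\big)+N_2(A\varphi e)-N_2(\tilde f)+\Pi*q .
\]
For smooth $q$ and $\tau\ge2$, equations \eqref{Gamma}, \eqref{Nj}, \eqref{trace} and \eqref{stat} show that
\begin{equation}\label{equiv}
v_{xx}(0,t)=\gamma(t)\quad\Longleftrightarrow\quad(q+\Pi*q)(\tau)=\cR(q)(\tau).
\end{equation}
The bound on $b$ gives $|\cR(0)|\lesssim e^{-\rho\tau}$. For $q_1,q_2$ in the ball,
\begin{align*}
\cR(q_1)-\cR(q_2)={}&-\big(N_2(\tilde f_1)-N_2(\tilde f_2)-N_2'(A\varphi e)(\tilde f_1-\tilde f_2)\big)\\
&+\Pi*\big((1-\chi)(q_1-q_2)\big).
\end{align*}
By Lemma \ref{lem:weight} and \eqref{inB}, the first term is $O(e^{-2\nu\tau}\|q_1-q_2\|)$. The second is bounded by a constant times
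\[
\|q_1-q_2\|\int_{\tau-1}^\infty e^{-\rho\sigma}e^{-\nu(\tau-\sigma)}d\sigma\lesssim e^{-\rho\tau}\|q_1-q_2\| .
\]
Let $\chi_0=\chi(\cdot-\tau_0)$ with $\tau_0\ge2$, and consider the map
\[
q\mapsto(1+\Pi*)^{-1}\big(\chi_0\cR(q)\big).
\]
Its value at $0$ has norm $O(e^{-(\rho-\nu)\tau_0})$. Its Lipschitz constant on the ball is $O(e^{-\nu\tau_0}+e^{-(\rho-\nu)\tau_0})$. For large $\tau_0$ it is therefore a contraction of the ball. The fixed point satisfies
\[
q=-(1-\chi_0)\,\Pi*q+\chi_0\Big(\ell^3\big(\gamma-f^\flat_{xx}(0,t)\big)-\tfrac A3e-N_2(\tilde f)\Big).
\]
By \eqref{ftilde}, $\tilde f(\tau)$ lies in $Y_2$, where $N_2$ is analytic. Lemma \ref{lem:gain} applies to $\Pi*q$, and also to the convolution in \eqref{ftilde} with values in $Y_2$. By repeated use of that lemma, $q$ is smooth. Hence $v=\Gamma[f]$ is a solution on $[0,T)$. By \eqref{equiv}, $v_{xx}(0,t)=\gamma(t)$ for $\tau\ge\tau_0+1$. This proves (1).

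\emph{Step 4: asymptotics.} Put $\beta=3\nu<\eta$ and $p_*(s)=Ae/(3(T-s))$. Then $f_*=G*p_*$, and for all $s<T$,
\[
|p(s)-p_*(s)|\lesssim(T-s)^{\nu-1}=C\int_0^\infty\kappa^{2-\beta}e^{-\kappa^3(T-s)}d\kappa .
\]
Since $G>0$, formula \eqref{Lap} gives
\[
|f-f_*|(x,t)\lesssim|f^\flat(x,t)|+\int_0^\infty\kappa^{-\beta}e^{-\kappa x-\kappa^3\ell^3}d\kappa\lesssim(x+\ell)^{\beta-1}.
\]
Let $r=x+\ell$, $h(y)=rf(x+ry,t)$ and $h_*(y)=rf_*(x+ry,t)$. Then
\[
[h],\,[h_*]\le B,\qquad|h_*|\lesssim(1+y)^{-1},\qquad|h-h_*|\lesssim r^\beta(1+y)^{\beta-1}.
\]
As $\beta<\eta$, it follows that $\|h-h_*\|_X\lesssim r^\beta$. By \eqref{Gamma}, $rv(x,t)=h(0)+N_0(h)$, and likewise for $v_*$. So Lemma \ref{lem:weight} proves the first line of \eqref{asym} for $r\le2T^{1/3}$. For larger $r$ it holds because $|v(x,t)|\lesssim|f(x,t)|+\|f^x\|_2^2\lesssim1/x$, and the same bound holds for $v_*$. The second line follows from $\ell^2g_1=\tilde f_y(0,\tau)+N_1(\tilde f)$ and \eqref{inB}. This proves (2).

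For $x\ge x_0>0$ and bounded $\theta$, all derivatives of $G$ are $O(\theta^N(1+x)^{-N})$ for every $N$. So $f$ extends smoothly to $t=T$ as a Schwartz function on $[x_0,\infty)$. The same is true of $v$, since $v(x,t)$ depends only on $f^x$. Letting $t\uparrow T$ in \eqref{asym} and using \eqref{PII} proves (3).

For the last assertion, take for $v^\flat$ the global solution with initial value $v_0$ found in section 3, and take $\gamma=0$. Let $g=v_{xx}(0,\cdot)$, extended by zero. This datum is smooth and compatible. The $L^2$ norm of the error in the first line of \eqref{asym} is $O(\ell^{\beta-1/2})$, which gives the stated limit. By Theorem \ref{thm:ibv}, $T^*=T$.
\end{proof}

Taking $\gamma=v^\flat_{xx}(0,\cdot)$ on $[0,T]$ shows that any solution can be made to blow up at $T$. It suffices to change its Neumann datum smoothly on a compact part of $[T-\delta,T)$.

\begin{corollary}\label{cor:hom}
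For every $n$ there are compatible data $v_0\in\Sch$ of arbitrarily small $H^n$ norm whose solution with $v_{xx}(0,t)=0$ blows up in finite time.
\end{corollary}

\begin{proof}
Take $\gamma=0$ in Theorem \ref{thm:main} and move the origin of time close to $T$. The scaling $v\mapsto\lambda v(\lambda x,\lambda^3t)$ preserves the equation and the boundary condition. It multiplies $\|\pt_x^iv_0\|_2$ by $\lambda^{i+1/2}$. Now let $\lambda\to0$.
\end{proof}

\begin{corollary}\label{cor:S}
For the solutions of Theorem \ref{thm:main} and each $k\in\C$, there is an invertible matrix $S_*(k)$ such that
\[
S(k;t)=\big(S_*(k)+o(1)\big)\,e^{-c\log(T-t)E}\,e^{-4ik^3T\Lam},\qquad t\uparrow T .
\]
Thus $S(k;t)$ stays bounded but has no limit.
\end{corollary}

\begin{proof}
Insert \eqref{asym} into \eqref{V}. The term $Q_{xx}$ is bounded, and the leading parts of $Q$ and $Q_x$ commute. By \eqref{stat} and $E^3=-E$,
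\[
V(0,t,k)=-\frac{cE}{T-t}+O\big((T-t)^{\beta/3-1}\big).
\]
The matrices $e^{sE}$ form a nonconstant periodic group of rotations. Hence $e^{-c\log(T-t)E}\Psi(t,k)$ solves a linear equation with integrable coefficients, and it has an invertible limit. The claim follows from \eqref{Sdef} and $c>0$.
\end{proof}

\subsection{Stability}

\begin{proposition}\label{prop:stab}
Let $v$ be a solution constructed in Theorem \ref{thm:main}, with data $v_0$ and $g$. There are finitely many $h_1,\dots,h_d\in C_c^\infty((0,T);\R^2)$ with the following property. Let $h\in C^\infty([0,\infty);\R^2)$ vanish to infinite order at $0$, and let $\sup_{[0,T]}|h|$ be small. Then for some $\xi\in\R^d$ with $|\xi|\lesssim\sup_{[0,T]}|h|$, the solution with data $v_0$ and $g+h+\sum\xi_ih_i$ has $T^*=T$ and satisfies \eqref{asym}.
\end{proposition}

\begin{proof}
We keep the notation of the proof of Theorem \ref{thm:main}. Let $\tau_1$ correspond to $t=0$. Let $\cE_0\subset\cE$ consist of the functions that vanish for $\tau\le\tau_1$ and are $o(e^{-\nu\tau})$ at $+\infty$. Adding $w(\tau)/(T-t)$ to $p$ changes $\ell^3v_{xx}(0,t)$ by
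\[
\Phi(w)=w+N_2(\tilde f+\cG*w)-N_2(\tilde f).
\]
By \eqref{inB} and Lemma \ref{lem:weight}, $\Phi$ is a $C^1$ map from a small ball of $\cE_0$ into $\cE_0$. Its derivative at $0$ is
\[
\Phi'(0)w=w+\Pi*w+\big(N_2'(\tilde f)-N_2'(A\varphi e)\big)\cG*w .
\]
The last term sends the unit ball to a locally equicontinuous family of size $O(e^{-2\nu\tau})$, so it is compact.

By a theorem of Gohberg and Krein \cite{gk}, the identity plus a matrix Wiener--Hopf operator with $L^1$ kernel is Fredholm on the continuous functions on a half-line that vanish at infinity, provided its symbol is everywhere invertible. Our choice of $\nu$ ensures this for $1+\Pi*$. The condition $w(\tau_1)=0$ defines an invariant subspace of codimension two. Hence $\Phi'(0)$ is Fredholm on $\cE_0$. It is injective because it is of Volterra type.

Since $C_c^\infty(\tau_1,\infty)$ is dense in $\cE_0$, the range has a complement with a basis $\ell^3h_1,\dots,\ell^3h_d$ of the required kind. The inverse function theorem now solves
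\[
\Phi(w)-\sum\xi_i\ell^3h_i=\ell^3h
\]
for $(w,\xi)$. As in the proof of Theorem \ref{thm:ibv}, $w$ is smooth. Step 4 above applies without change to the new solution.
\end{proof}

We have not determined $d$. In particular we do not know whether blow-up occurs for an open set of data.

\subsection{Effective characterizations}
Let $j=2$ and $v_0=0$, and prescribe $g_2=\eps g$ with $g$ compatible. The scheme of \cite[Section 4.3]{xf} expands the unknown boundary values and $S(k)$ formally in powers of $\eps$.

\begin{corollary}\label{cor:series}
For every $T<\infty$ and all small $|\eps|$, the solution exists on $[0,T]$. The Taylor series in $\eps$ of $g_0,g_1\in C[0,T]$ and of $S(k;T)$ converge to these functions. If $g$ is the blow-up datum of Theorem \ref{thm:main} for $v_0=0$, the series of $g_0$ has radius of convergence at most $1$.
\end{corollary}

\begin{proof}
Equation \eqref{vol} reads $p+N_2(G*p)=\eps g$. Its left side is analytic in $p\in C[0,T]$. The derivative is the identity plus a weakly singular Volterra operator, so it is always invertible. Hence $\mathcal O=\{\eps\in\R:T^*(\eps)>T\}$ is open and contains $0$, and $p$ is analytic on $\mathcal O$. By \eqref{Nj} and \eqref{Sdef}, so are $g_0$, $g_1$ and $S(k;T)$.

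For the blow-up datum, the first positive point $\eps_1$ outside $\mathcal O$ satisfies $\eps_1\le1$. Suppose that the radius exceeds $1$. By analyticity $g_0$ equals its series for $0\le\eps<\eps_1$, so it is bounded there uniformly in $\eps$. By continuous dependence on $[0,t]$ for each $t<T^*(\eps_1)$, the same bound holds at $\eps_1$. This contradicts Theorem \ref{thm:life}.
\end{proof}

\appendix

\section{The asymptotic behavior of the profiles $W_A$}\label{appA}

We prove Lemma \ref{lem:profile}. By \eqref{Nj}, the numbers $W_A''(0)$ and $c(A)=W_A''(0)+2W_A(0)^3$ depend continuously on $A$. Both equal $A/3+O(A^3)$ as $A\to0$. So it suffices to show that $c(A)>0$ for all $A>0$, and that $W_A''(0)<0$ for large $A$.

\emph{The constant $c(A)$.} Write $W=W_A$ and $c=c(A)$. By \eqref{PII}, the function $W'^2+W^4+\frac13yW^2-2cW$ has derivative $\frac13W^2$, and it vanishes at infinity. Therefore
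\begin{equation}\label{A1}
\|W\|_2^2=3\big(2cW-W^4-W'^2\big)(0)\le9(|c|/2)^{4/3}.
\end{equation}
Let $\mathcal H$ be the scalar Hankel operator with kernel $\varphi(y+z)$. At $x=0$ we have $J=\phi_AE$ and $L=\psi_AE^2$, where
\[
\psi_A=A\mathcal H\phi_A,\qquad\phi_A+A\mathcal H\psi_A=A\varphi .
\]
By \eqref{norm}, $\|W\|_2^2=\|\phi_A\|_2^2+\|\psi_A\|_2^2>0$. So \eqref{A1} shows that $c(A)$ never vanishes, and hence it is positive.

Suppose that $c(A)$ stays bounded along a sequence $A\to\infty$. Then $\phi_A$ and $\psi_A$ are bounded in $L^2$, and a weak limit $\psi$ of $\psi_A$ satisfies $\mathcal H\psi=\varphi$. With $\hat\psi$ the Laplace transform of $\psi$, this says
\[
\int_0^\infty e^{-\kappa y-\kappa^3}\big(\hat\psi(\kappa)-1\big)\,d\kappa=0\qquad\text{for all }y>0 .
\]
So $\hat\psi\equiv1$, which contradicts $|\hat\psi(\kappa)|\le(2\kappa)^{-1/2}\|\psi\|_2$. Hence $c(A)\to+\infty$.

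\emph{Large $c$.} Put $c=2a^3$, $y=6a^2s$, $W(y)=aU(s)$ and $\eps=1/(72a^6)$. Then $U\in\Sigma$ and
\begin{equation}\label{A2}
\eps U''+U^3+sU=1,\qquad s\ge0 .
\end{equation}
Let $U_0(s)$ be the positive root of $U_0^3+sU_0=1$, and define
\[
\omega=3U_0^2+s,\qquad U_1=-\frac{U_0''}\omega,\qquad U_2=-\frac{U_1''+3U_0U_1^2}\omega .
\]
The functions $U_0,U_1,U_2$ belong to $\Sigma$. The function $\omega$ is comparable to $1+s$, and $\omega'>0$ for large $s$. Near $s=0$,
\[
U_0=1-\frac s3+\frac{s^3}{81}+\frac{s^4}{243}+O(s^5),\qquad\omega=3-s+O(s^2),
\]
and so
\[
U_1=-\frac2{81}(s+s^2)+O(s^3),\qquad U_2(0)=\frac4{243}.
\]

The function $U_{\rm ap}=U_0+\eps U_1+\eps^2U_2$ satisfies \eqref{A2} up to an error $O(\eps^3(1+s)^{-3})$. Hence $z=U-U_{\rm ap}$ satisfies $\eps z''+\omega z=r$, where, uniformly for $\eps\le1$,
\[
|r|\lesssim\eps^3(1+s)^{-3}+\eps(1+s)^{-2}|z|+(1+s)^{-1}z^2+|z|^3 .
\]
Put $n=(\eps z'^2+\omega z^2)^{1/2}$. Then $n\to0$ at infinity, because $z\in\Sigma$. Also
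\[
(n^2)'=\omega'z^2+2z'r,\qquad|z|\lesssim(1+s)^{-1/2}n,\qquad|z'|\le\eps^{-1/2}n .
\]
Wherever $n\le\eps^{1/2}$, these estimates give
\[
-(n^2)'\le C(1+s)^{-3/2}(n^2+\eps^5),
\]
with $C$ independent of $\eps$. Apply Gronwall's inequality from $s=\infty$ downwards. It gives $n^2\le C'\eps^5$ on every interval $[s_0,\infty)$ on which $n\le\eps^{1/2}$. For small $\eps$, continuity then extends this bound to $s=0$. Thus
\[
U(0)=1+\frac4{243}\eps^2+O(\eps^{5/2})>1 .
\]
By \eqref{A2}, $\eps U''(0)=1-U(0)^3<0$. So $W_A''(0)<0$ for large $A$, and the intermediate value theorem completes the proof.

\section{The weighted estimates for the $N_j$'s}\label{appB}

We prove Lemma \ref{lem:weight}. Let $L^2_\sigma$ be the space with norm $\|(1+y)^\sigma\psi\|_2$, where $0\le\sigma\le\frac14$, and let $[f]\le B$. The ratio $(1+y)/(1+z)$ lies between $1$ and $y/z$. So the kernel of $(1+y)^\sigma H_f(1+y)^{-\sigma}-H_f$ is bounded by
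\[
B\,\frac{|(y/z)^\sigma-1|}{y+z}.
\]
This bound is homogeneous of degree $-1$. By Schur's test with the function $y^{-1/2}$, the operator has norm at most
\[
B\int_0^\infty\frac{|r^\sigma-1|}{(1+r)\sqrt r}\,dr\le CB\sigma .
\]
Choose $\sigma_0\in(0,\frac14]$ with $CB\sigma_0\le\frac12$. By \eqref{R}, the operator $R_f$ has norm at most $2$ on $L^2_\sigma$ for $0\le\sigma\le\sigma_0$. Put $\eta=\sigma_0/4$.

For $\eta\le\sigma\le\sigma_0$ and $h\in X$, the squared Hilbert--Schmidt norm of $H_h:L^2_\sigma\to L^2_{\sigma-\eta}$ is at most a constant times
\[
\int_0^\infty|h(s)|^2\int_0^s\frac{(1+y)^{2\sigma-2\eta}}{(1+s-y)^{2\sigma}}\,dy\,ds\lesssim\|h\|_X^2 .
\]
Differentiate $N_0$ formally $n\le4$ times, using the rule $R_f'(h)=R_fH_hR_f$. The result is a finite sum of blocks of integrals
\[
\int_0^\infty F_0\;R_fH_{h_1}R_f\cdots H_{h_i}R_fF_1\,dz,\qquad 0\le i\le4,
\]
where $F_0$ and $F_1$ are associated with $f$ or with one of the directions. We have $X\subset L^2_{\sigma_0}$, and each factor $H_h$ lowers the weight by $\eta$. So the function that multiplies $F_0$ lies in $L^2$. It follows that $N_0^{(n)}(f)$, $n\le4$, are multilinear forms on $X$, bounded uniformly for $[f]\le B$ and $\|f\|_X\le B'$. Consequently the first two formal derivatives of $N_1$ and $N_2$ are uniformly bounded forms on $X_2$ when $[f]\le B$ and $\|f\|_{X_2}\le B'$.

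Both sets in the lemma are convex. The direction $h$ of a segment in either set has $[h]\le2B$, so $H_h$ is bounded on each $L^2_\sigma$. Hence $R_f$ is smooth along the segment, in the operator norm of $L^2_\sigma$ for $0\le\sigma\le\sigma_0$. The formal derivatives are therefore true derivatives along segments. Integration along segments gives all the assertions.

\end{document}
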